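\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Db}{\mathtt{D}^b}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Toric systems and duality for all toric surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a construction of Hille and Perling, a full exceptional sequence of line bundles on a toric surface determines a second toric surface. For cyclic strong sequences on weak Fano surfaces, Bocklandt used dimer models to make this construction into a duality. We prove that the duality extends to all full exceptional sequences of line bundles on all smooth projective toric surfaces.
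\end{abstract}

\maketitle

\section{Toric surfaces and toric systems}

All toric surfaces in this paper are smooth, projective and defined over $\C$. The boundary $\partial X$ of a toric surface $X$ is a cycle of rational curves $D_1,\dots,D_k$, which we number in cyclic order. Their sum is the anticanonical class $-K$, and the sequence
\[
(a_1,\dots,a_k):=(D_1^2,\dots,D_k^2)
\]
determines $X$. The surface is \emph{weak Fano} if all $a_j\ge -2$. There are only $16$ such surfaces.

We identify line bundles with divisor classes and write them additively. A sequence of line bundles $L_1,\dots,L_k$ is \emph{exceptional} if $\Ext^\bullet(L_{i'},L_i)=0$ for $i<i'$, and \emph{full} if it generates the bounded derived category $\Db(X)$. Our sequences always have length $k$, the rank of the Grothendieck group. We extend them by $L_{i+k}=L_i-K$ and put $A_i=L_{i+1}-L_i$ for $i\in\Z/k\Z$.

An \emph{interval} is a nonempty proper subset of $\Z/k\Z$ consisting of consecutive elements. For intervals $I,J$ we write $A_I=\sum_{i\in I}A_i$ and $D_J=\sum_{j\in J}D_j$. An exceptional sequence is \emph{cyclic strong} if $H^r(X,A_I)=0$ for all intervals $I$ and all $r>0$. It is \emph{strong} if this holds for the intervals not containing $k$.

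\begin{theorem}[Hille, Perling {\cite[Theorem 3.5]{HP}}]
If $(L_i)$ is exceptional, then $(A_i)$ is a \emph{toric system}: neighbouring terms have intersection number $1$, other pairs of distinct terms are orthogonal, and $\sum A_i=-K$. Moreover, the numbers $b_i:=A_i^2=\chi(A_i)-2$ form the sequence of a toric surface $Y$.
\end{theorem}

This produces a surface, but no exceptional sequence on it. Bocklandt supplied one in the weak Fano case. A full cyclic strong sequence gives a consistent dimer model on a torus, and such a dimer has a mirror dimer, obtained by the untwisting procedure of \cite{FHKV}.

\begin{theorem}[Bocklandt \cite{B}]\label{bock}
The mirror dimer defines an involution on the dimers of full cyclic strong sequences of line bundles on toric weak Fano surfaces. This involution exchanges $(a_i)$ and $(b_i)$.
\end{theorem}

Hanany and Seong studied the same involution under the name specular duality \cite{HS}. Since then, cyclic strong sequences have been studied on arbitrary surfaces \cite{EXZ}, and the construction of $Y$ has been extended to objects of higher rank \cite{P} and applied to helices on del Pezzo surfaces \cite{NV}. We know of no extension of the duality itself. For a sequence that is not cyclic strong the construction of the dimer is not available.

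We therefore define the dual without dimers. The $A_i$ have the same intersection matrix as the boundary curves of $Y$, and both Picard lattices are unimodular of rank $k-2$. Hence there is a unique isometry $\Pic Y\cong\Pic X$ taking the $i$-th boundary curve of $Y$ to $A_i$. It preserves $K$, and we use it to identify the two lattices. The \emph{dual sequence} consists of the following line bundles on $Y$:
\[
N_j:=D_1+\dots+D_{j-1}\qquad(1\le j\le k).
\]
Our main result, Theorem \ref{main}, is that \emph{for every toric surface $X$ and every exceptional sequence $(L_i)$, the dual sequence is full and exceptional on $Y$}. This gives an involution on all toric surfaces equipped with a full exceptional sequence of line bundles. It exchanges $(a_i)$ and $(b_i)$, it preserves the cyclic strong sequences, and on these it is the involution of Theorem \ref{bock}.

The difficulty is that the identification of the Picard lattices preserves Euler characteristics but not cohomology. The surfaces $X$ and $Y$ need not even have an ample class in common. Fullness is not a formal consequence of the length either, as Krah's example on a nontoric rational surface shows \cite{K}. For toric surfaces, Hochenegger \cite{H} conjectured that every exceptional sequence of length $k$ can be built by blowing up and applying spherical twists, and is therefore full. In Picard rank at most $4$ no twists are needed \cite{HI}. Our proof yields the predicted fullness, but we will see that the first part of the conjecture is false.

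Section \ref{lb} collects facts about line bundles. Section \ref{ms} recalls the action of a mapping class group on $\Db(\partial X)$ and proves two lemmas on braids. In Section \ref{dual} we prove the main theorem. The last section contains the counterexample.

\section{Line bundles on toric surfaces}\label{lb}

We refer to \cite{CLS} for toric geometry. The class $0$ counts as effective, and every effective class on a toric surface is a nonnegative integral combination of boundary curves. The Riemann--Roch formula $\chi(Z)=1+\frac12Z\cdot(Z-K)$ gives
\begin{equation}\label{rr}
\begin{gathered}
\chi(Z+W)=\chi(Z)+\chi(W)+Z\cdot W-1,\\
\chi(K+Z)=\chi(-Z)=\chi(Z)+K\cdot Z.
\end{gathered}
\end{equation}
Let $(A_i)$ be a toric system and $I$ an interval with complement $I^c$. Then $K+A_I=-A_{I^c}$ and $A_I\cdot A_{I^c}=2$. It follows that $\chi(-A_I)=0$ and
\begin{equation}\label{step}
\begin{gathered}
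\chi(Z-A_I)=\chi(Z)-Z\cdot A_I-1,\\
\chi(Z+A_I)=\chi(Z)+(Z-K)\cdot A_I-1.
\end{gathered}
\end{equation}

\begin{lemma}\label{facts}
Let $X$ be a toric surface.
\begin{enumerate}
\item Suppose that the differences $A_i$ of a sequence $(L_i)$ form a toric system. Then $(L_i)$ is exceptional if and only if $H^\bullet(X,-A_I)=0$ for all intervals $I$, if and only if no $-A_I$ is effective.
\item If $H^\bullet(X,\sum c_jD_j)=0$, then $\{j\mid c_j\ge0\}$ is an interval.
\item Suppose that $H^\bullet(X,-Z)=0$. Then $H^2(X,Z)=0$, and $H^1(X,Z)=0$ if and only if $Z\cdot D_J\ge-1$ for all intervals $J$.
\item There are smooth points $p_j\in D_j$ of $\partial X$ such that $L|_{\partial X}\cong\cO(\sum_j (L\cdot D_j)p_j)$ for all $L\in\Pic X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By definition, the sequence is exceptional if $-A_I$ has no cohomology whenever $k\notin I$. Both equivalences follow from $h^r(-A_I)=h^{2-r}(-A_{I^c})$ and $\chi(-A_I)=0$.

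(2) The part of $H^r$ of weight zero is the reduced cohomology, in degree $r-1$, of the subcomplex of the $k$-gon spanned by the $j$ with $c_j<0$ \cite[Theorem 9.1.3]{CLS}. It vanishes for all $r$ only if these $j$ form an interval.

(3) Since $Z+K$ has no cohomology, $H^\bullet(X,Z)=H^\bullet(\partial X,Z)$. In particular $H^2$ vanishes. The group $H^1(\partial X,Z)$ surjects onto $H^1(D_J,Z)$, which is nonzero if $Z\cdot D_J\le-2$.

Conversely, suppose that $H^1(\partial X,Z)\neq0$. By Serre duality $-Z|_{\partial X}$ has a section $s\ne0$. This section vanishes identically on some component, since otherwise $-Z$ would be nef and hence effective. Take a maximal interval $J$ of components on none of which $s$ vanishes identically. Then $s$ is zero at the two points where $D_J$ meets the rest of the boundary, so $-Z\cdot D_J\ge2$.

(4) This is well known, see \cite{GHK}. It suffices to treat ample $L$, because these generate $\Pic X$. Orient the boundary of the polygon of $L$ anticlockwise. The primitive direction of its $j$-th edge is a character $t_j$ which does not depend on $L$ and is a coordinate on $D_j$. Choose a section of $L$ whose coefficients along each edge are the binomial coefficients. On $D_j$ it restricts to $(1+t_j)^{L\cdot D_j}$, so we can define $p_j$ by $t_j=-1$.
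\end{proof}

\section{Mirror symmetry for the boundary}\label{ms}

\subsection{Dehn twists}
The mirror of the curve $\partial X$ is a torus with $k$ punctures. We use only one consequence of this picture. Let $\Sigma=\R^2/\Z^2$ with marked points $q_j=(j/k,0)$. Let $\Gamma$ be the group of orientation preserving homeomorphisms fixing each $q_j$, up to isotopy relative to these points.

For $d\in\Z^{\Z/k\Z}$, take a function $f:\R\to\R$ which is integral on $\frac1k\Z$, is linear in between, and satisfies $f(\frac{j+1}k)-f(\frac jk)=d_j$. Put
\[
\sigma(x,y)=(x-y,y),\qquad \tau_d(x,y)=(x,y+f(x)).
\]
In $\Gamma$, the map $\sigma$ is the Dehn twist along the circle $y=\frac12$. The map $\tau_d$ is the product over $j$ of the $d_j$-th powers of the Dehn twists, of the same handedness, along vertical circles between $q_j$ and $q_{j+1}$.

For a line bundle $L$ on $\partial X$, let $T_L$ be the spherical twist. It sends an object $E$ to the cone of $\RHom(L,E)\otimes L\to E$. It is the conjugate of $T_\cO$ by $-\otimes L$, and $T_L(L)\cong L$.

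\begin{theorem}[Sibilla \cite{S}]\label{sib}
There is a homomorphism from $\Gamma$ to the group of autoequivalences of $\Db(\partial X)$ modulo shifts which sends $\sigma$ to $T_\cO$ and $\tau_d$ to $-\otimes\cO(\sum d_jp_j)$.
\end{theorem}

The convention for handedness plays no role here, because the reflection $y\mapsto -y$ conjugates $\sigma$ and all $\tau_d$ to their inverses.

\subsection{Braids}
By a \emph{braid} we mean a loop of ordered configurations of distinct points. It is \emph{trivial} if it is null-homotopic. The first lemma is a braid version of a theorem on cylindrical arrangements of pseudocircles \cite[Theorem 4]{flip}. We give a direct proof.

\begin{lemma}\label{twist}
Consider a braid in $\R^2$ with strands $(h_a(\theta),w_a(\theta))$. Suppose that for $a\neq b$ the function $h_a-h_b$ has exactly two zeros: one where it changes from negative to positive and $w_a>w_b$, and one where it changes from positive to negative and $w_a<w_b$. Then the braid is homotopic to a rigid clockwise rotation through $2\pi$.
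\end{lemma}

\begin{proof}
We call $h_a$ the height and $w_a$ the depth. Parametrize by $[0,1]$ so that the heights are distinct at time $0$, and let strand $0$ be the highest at that time. Subtracting it from all strands, we may assume that it rests at the origin. Each other strand $a$ has positive height on exactly one interval $(s_a,t_a)$, with $0<s_a<t_a<1$. Call it \emph{early} on $[0,s_a]$ and \emph{late} on $[t_a,1]$. We have $w_a(s_a)>0>w_a(t_a)$.

Suppose that an early strand $a$ and a late strand $b$ have the same height at time $\theta$, so that $t_b\le\theta\le s_a$. Then $h_a<h_b$ on $(s_b,t_b)$ and $h_a>h_b$ on $(s_a,t_a)$. The number of their crossings in $[t_b,s_a]$ is thus odd, hence one. So $h_a-h_b$ becomes positive at $\theta$, and $w_a(\theta)>w_b(\theta)$.

We may replace the depths by any other periodic functions that order the strands in the same way at each of the finitely many crossings, since linear interpolation then gives a homotopy. Choose $\epsilon>0$ such that all crossings occur in $(\epsilon,1-\epsilon)$. By the previous paragraph we can arrange that during $[\epsilon,1-\epsilon]$ early strands have positive depth and late strands have negative depth.

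During this time no other strand meets the ray $\{h\le0,\ w=0\}$, so we can pull strand $0$ along the ray. It now descends at time $\epsilon$, with all other strands on the side $w>0$. It stays below them, and returns at time $1-\epsilon$, with all of them on the side $w<0$. In other words, it goes once clockwise around the bundle formed by the other strands. By induction this bundle makes a full clockwise rotation, and so does the whole braid.
\end{proof}

\begin{lemma}\label{torus}
Let $\Psi_\theta$, $0\le\theta\le1$, be an isotopy of $\R^2$ which starts at the identity and commutes with translations by $\Z^2$. Let $S$ be a finite union of $\Z^2$-orbits which is fixed pointwise by $\Psi_1$. If every finite subset of $S$ traces a trivial braid, then the map of $\Sigma$ induced by $\Psi_1$ is isotopic to the identity relative to $S/\Z^2$.
\end{lemma}

\begin{proof}
The points of $S/\Z^2$ trace a braid $(\gamma_1,\gamma_2,\dots)$ in $\Sigma$. By isotopy extension it suffices to show that this braid is trivial. The hypothesis on its lifts is preserved by homotopies of the braid, because these lift to $\R^2$.

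Assume inductively that $(\gamma_1,\dots,\gamma_{r-1})$ is trivial. Forgetting points is a fibration of configuration spaces, so after a homotopy these strands are constant. A lift $\tilde\gamma$ of $\gamma_r$ is a closed loop, contained in some open disc $B$. Let $F$ be the finite set of lifts of the constant strands that lie in $B$. Then $F$ and $\tilde\gamma$ form a trivial braid. Configuration spaces of the plane are aspherical, so $\pi_1(B\setminus F)=\pi_1(\R^2\setminus F)$ injects into the pure braid group. Hence $\tilde\gamma$ contracts in $B\setminus F$. Projecting this contraction to $\Sigma$ shows that $(\gamma_1,\dots,\gamma_r)$ is trivial.
\end{proof}

\section{Dual sequences}\label{dual}

In this section $X$ and $Y$ are toric surfaces whose Picard lattices are identified by an isometry preserving $K$. Their boundary curves are $(D_j)$ and $(A_i)$ respectively. We define $L_i$ and $N_j$ for all integers by
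\[
L_1=N_1=0,\qquad L_{i+1}-L_i=A_i,\qquad N_{j+1}-N_j=D_j.
\]
We regard the $L_i$ as line bundles on $X$ and the $N_j$ as line bundles on $Y$. This setting is symmetric in $X$ and $Y$.

\subsection{From a sequence to its dual}
We compare the effective classes of the two surfaces by adding or removing one curve at a time, in the manner of Laufer's computation sequences. The \emph{degree} of a class will be its intersection number with a fixed ample class of $Y$.

\begin{lemma}\label{transfer}
Suppose that $(L_i)$ is exceptional. If $W$ is effective on $Y$ and $\chi(W)>0$, then $W$ is effective on $X$.
\end{lemma}

\begin{proof}
We use induction on the degree, and may assume $W\ne0$. We claim that for some $i$ the class $W-A_i$ is effective on $Y$ and has $\chi(W-A_i)>0$.

If $W\cdot A_i<0$ for some $i$, then $A_i$ is a fixed component of $W$ on $Y$, and $\chi(W-A_i)\ge\chi(W)$ by \eqref{step}. Otherwise $W$ is nef on $Y$. Its lattice polygon, which may be a segment, contains $\chi(W)\ge2$ lattice points. Of these, $W\cdot A_i+1$ lie on the face corresponding to $A_i$. Choose $i$ such that this face is not the whole polygon. The remaining points give sections of $W-A_i$, and their number is $\chi(W-A_i)$ by \eqref{step}. This proves the claim.

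By induction $W-A_i$ is effective on $X$. Since $\chi(W)>0$, one of $W$ and $K-W$ is effective on $X$. In the second case
\[
-A_i=(W-A_i)+(K-W)+(-K)
\]
would be effective on $X$, contrary to Lemma \ref{facts}(1).
\end{proof}

Call a nonzero class $Z$ an \emph{obstruction} if $Z$ is effective on $Y$, the class $-Z$ is effective on $X$, and at least one of $\chi(Z)$ and $\chi(-Z)$ is nonnegative.

\begin{proposition}\label{exc}
The following are equivalent:
\begin{enumerate}
\item $(L_i)$ is exceptional on $X$;
\item there is no obstruction;
\item $(N_j)$ is exceptional on $Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Replacing $Z$ by $-Z$ shows that (2) is symmetric in $X$ and $Y$. So it is enough to compare (1) and (2). If (1) fails, then some $-A_I$ is effective on $X$, and $A_I$ is an obstruction.

Now assume (1), and suppose that $Z$ is an obstruction of minimal degree. We represent $Z$ by an effective divisor supported on $\partial Y$. It cannot be effective on $X$, so $\chi(Z)\le0$ by Lemma \ref{transfer}.

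\emph{Step 1: $\chi(-Z)\ge0$.} By the definition of an obstruction, we only need to consider the case $\chi(Z)=0$. Among the divisors $0\le W\le Z$ on $Y$ with $\chi(W)>0$, choose a maximal one. This is possible because $\chi(0)=1$. The divisor $R=Z-W$ is nonzero. Each component $A_i$ of $R$ has $\chi(W+A_i)\le0$, which by \eqref{step} means
\[
(K-W)\cdot A_i\ge\chi(W)-1\ge0 .
\]
Therefore $(K-W)\cdot R\ge\chi(W)-1$. Expanding $\chi(W+R)=0$ by \eqref{rr}, we find
\[
\chi(-R)=1-\chi(W)+(K-W)\cdot R\ge0 .
\]
Moreover $-R=-Z+W$ is effective on $X$ by Lemma \ref{transfer}. So $R$ is an obstruction. Minimality gives $R=Z$, and hence $\chi(-Z)\ge0$.

\emph{Step 2: $K+Z$ is not effective on $Y$.} The class $-K-Z$ is effective on $X$ and nonzero, and $\chi(K+Z)=\chi(-Z)\ge0$. If $K+Z$ were effective on $Y$, it would be an obstruction of smaller degree.

\emph{Step 3.} We now have $h^0(Y,-Z)=h^2(Y,-Z)=0$ and $\chi(-Z)\ge0$. Hence $h^1(Y,-Z)=0$, and $Z$ is connected. By Step 2 its support is not all of $\partial Y$, so the support is $A_I$ for an interval $I$. The divisor $Z-A_I=(K+Z)+A_{I^c}$ is effective on $Y$, and \eqref{step} gives
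\[
\chi(Z-A_I)=\chi(-Z)+Z\cdot A_{I^c}-1\ge A_I\cdot A_{I^c}-1=1 .
\]
By Lemma \ref{transfer} it is effective on $X$. Then so is $-A_I=(Z-A_I)+(-Z)$, which contradicts (1).
\end{proof}

\subsection{From the dual to fullness}
We will deduce that $(L_i)$ is full from the fact that $(N_j)$ is exceptional. The connection is a relation in $\Gamma$. Let $f_i$ be the piecewise linear function with $f_i(j/k)=A_i\cdot N_j$ for $j\in\Z$, and put $\tau_i(x,y)=(x,y+f_i(x))$. By Lemma \ref{facts}(4) and Theorem \ref{sib}, $\tau_i$ acts on $\Db(\partial X)$ by tensoring with $A_i$.

Restriction of exceptional sequences to an anticanonical curve is used in \cite{HK} to construct vanishing cycles and in \cite{BK} to exclude phantoms. The idea of reading periodic orbits of twist maps as braids comes from dynamics, see \cite{GVV}.

\begin{proposition}\label{relation}
If $(N_j)$ is exceptional on $Y$, then $\sigma\tau_1\,\sigma\tau_2\cdots\sigma\tau_k=1$ in $\Gamma$.
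\end{proposition}

\begin{proof}
We view $\sigma$ and $\tau_i$ as maps of $\R^2$. Since $-K\cdot A_i=b_i+2$, the function $\phi_i(x)=(b_i+2)x-f_i(x)$ has period $1$. The map $\sigma\tau_i$ sends $(x_i,x_{i+1}-x_i)$ to $(x_{i-1},x_i-x_{i-1})$, where $x_{i-1}$ is defined by
\begin{equation}\label{rec}
x_{i-1}+b_ix_i+x_{i+1}=\phi_i(x_i).
\end{equation}

\emph{The isotopy.} Let $u_i\in\Z^2$ be the ray generators of the fan of $Y$, placed in anticlockwise order. They satisfy $u_{i-1}+b_iu_i+u_{i+1}=0$. Write $u^\perp$ for the anticlockwise rotation of $u$ through $\pi/2$, so that $\la u_i^\perp,u_{i+1}\ra=1$. Define $\ell_i\in\mathrm{SL}_2(\Z)$ by $\ell_i(z)=(\la z,u_i\ra,\la z,u_{i+1}-u_i\ra)$. By \eqref{rec}, the map $g_i=\ell_i^{-1}(\sigma\tau_i)^{-1}\ell_{i-1}$ is the shear
\[
g_i(z)=z+\phi_i(\la z,u_i\ra)\,u_i^\perp .
\]
Multiplying $\phi_i$ by a parameter in $[0,1]$ joins the identity to $g_i$ through homeomorphisms commuting with $\Z^2$. Doing this for $i=1,\dots,k$ in turn gives an isotopy $\Psi_\theta$ from the identity to
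\[
g_k\cdots g_1=\ell_0^{-1}(\sigma\tau_1\cdots\sigma\tau_k)^{-1}\ell_0 .
\]
It remains to check the hypotheses of Lemma \ref{torus} for $S=\ell_0^{-1}(\frac1k\Z\times\Z)$.

\emph{The orbits.} Take $1\le j\le k$ and integers $c_i$, indexed by $\Z/k\Z$, with $\sum c_iA_i=-N_j$. Then $c_{i-1}+b_ic_i+c_{i+1}=-A_i\cdot N_j$, so
\[
x_i=j/k+c_i
\]
is a $k$-periodic solution of \eqref{rec}. We are free to add $\la m,u_i\ra$ to $c_i$ for any $m\in\Z^2$, so $(c_0,c_1)$ can be any pair of integers. These solutions therefore describe the motion of all points of $S$. Such a point runs through the closed polygon with vertices $z_0,z_1,\dots,z_k=z_0$, where
\begin{equation}\label{poly}
\la z_i,u_i\ra=x_i,\qquad\la z_i,u_{i+1}\ra=x_{i+1}.
\end{equation}
In particular $\Psi_1$ fixes $S$ pointwise.

Compare two solutions $x,x'$, given by $(j,c)$ and $(j',c')$. If $j>j'$, then $x_i-x'_i$ is never zero, and it is positive exactly when $c_i-c_i'\ge0$. The class $\sum(c_i-c_i')A_i=N_{j'}-N_j$ has no cohomology on $Y$. So by Lemma \ref{facts}(2), the indices with $x_i>x_i'$ form an interval. If $j=j'$, then $x_i-x_i'=\la m,u_i\ra$ for some $m\neq0$, and both $\{i\mid x_i>x_i'\}$ and $\{i\mid x_i\ge x_i'\}$ are intervals.

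Now fix finitely many solutions. Add distinct small constants to them, and move the polygons according to \eqref{poly}. This does not change the free homotopy class of their braid. Afterwards each difference $x-x'$ has no zero entries and exactly two cyclic sign changes.

\emph{The braid.} Reparametrize the motion so that it pauses at each vertex, and define a loop $u(\theta)$ as follows. While the points move from $z_{i-1}$ to $z_i$, let $u(\theta)=u_i$. While they rest at $z_i$, let $u(\theta)$ move linearly from $u_i$ to $u_{i+1}$. Give a strand $z(\theta)$ the height $h=\la z,u\ra$ and the depth $w=\la z,u^\perp\ra$.

The height equals $x_i$ during the $i$-th move, and passes linearly from $x_i$ to $x_{i+1}$ during the following pause. So any two heights agree exactly twice, both times during a pause. At such a moment the difference of the two strands is $\lambda u^\perp$ with $\lambda\ne0$. The difference of their depths is $\lambda|u|^2$, and the derivative of the difference of their heights is a positive multiple of $\lambda\la u^\perp,u_{i+1}-u_i\ra=\lambda$. By Lemma \ref{twist}, the braid is a full clockwise rotation in the coordinates $(h,w)$. The frame $(u,u^\perp)$ turns once anticlockwise, so the braid is trivial in the original coordinates.
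\end{proof}

\begin{proposition}\label{full}
If $(L_i)$ and $(N_j)$ are exceptional, then both are full.
\end{proposition}

\begin{proof}
By symmetry we only treat $(L_i)$. We write $L_i$ also for its restriction to $\partial X$. The word in Proposition \ref{relation} acts on $\Db(\partial X)$ as $T_{L_1}\cdots T_{L_k}(-\otimes L_{k+1})$. By Theorem \ref{sib} this functor is a shift $[n]$. Apply it to $\cO_{\partial X}$. As $L_1$ is trivial and $T_\cO(\cO)\cong\cO$, we get
\begin{equation}\label{word}
T_{L_2}\cdots T_{L_k}(L_{k+1})\cong\cO_{\partial X}[n].
\end{equation}

On $X$, put $E_{k+1}=L_{k+1}$. For $i=k,\dots,2$ let $E_i$ be the cone of the evaluation map $\RHom_X(L_i,E_{i+1})\otimes L_i\to E_{i+1}$. The sequence $L_2,\dots,L_{k+1}$ is exceptional by Lemma \ref{facts}(1), and $E_{i+1}\in\la L_{i+1},\dots,L_{k+1}\ra$. So $\RHom_X(E_{i+1},L_i)=0$, and by Serre duality $\RHom_X(L_i,E_{i+1}(-\partial X))=0$. Thus derived restriction to $\partial X$ does not change $\RHom(L_i,E_{i+1})$, and
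\[
E_i|_{\partial X}\cong T_{L_i}(E_{i+1}|_{\partial X}).
\]
By \eqref{word}, the object $E_2[-n]$ restricts to $\cO_{\partial X}$.

The open subset of $X$ on which $E_2[-n]$ is a line bundle therefore contains $\partial X$. It is invariant under the torus, because the isomorphism classes of the $L_i$, and hence of $E_2$, are invariant. So it also contains the open orbit, and $E_2[-n]$ is a line bundle. It has degree zero on every $D_j$, so it is $L_1$.

It follows that $\cC=\la L_1,\dots,L_k\ra$ equals $\la L_2,\dots,L_{k+1}\ra$. The same argument applies after a cyclic renumbering of the $A_i$. Repeating it $k$ times shows that $\cC$ is stable under tensoring with $K$. By Serre duality, the left and right orthogonals of the admissible subcategory $\cC$ then coincide, so $\Db(X)=\cC\oplus\cC^\perp$. The derived category of a connected variety is indecomposable \cite[Proposition 3.10]{Huy}, and we conclude that $\cC=\Db(X)$.
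\end{proof}

\subsection{Back to dimers}

\begin{proposition}\label{strong}
Suppose that $(L_i)$ and $(N_j)$ are exceptional. Each of them is cyclic strong if and only if $A_I\cdot D_J\ge-1$ for all intervals $I,J$. In that case $X$ and $Y$ are weak Fano.
\end{proposition}

\begin{proof}
Apply Lemma \ref{facts}(3) to $A_I$ on $X$ and to $D_J$ on $Y$. In the cyclic strong case $b_i+2=h^0(X,A_i)$ and $a_j+2=h^0(Y,D_j)$ are nonnegative.
\end{proof}

We recall the dimer $Q$ of a full cyclic strong sequence from \cite[Section 4.1]{B}. It is a quiver embedded in a torus, with vertex set $\Z/k\Z$. Its arrows are the monomial morphisms $L_i\to L_{i'}$, $i<i'$, which do not factor through an intermediate term, taken up to shifting both indices by $k$. Every arrow lies in one positive and one negative face. Every face is a cycle of at least three arrows, whose composite $L_i\to L_{i+k}$ has divisor $\partial X$. The arrows and faces determine the dimer. The \emph{mirror dimer} has the same arrows and positive faces, while the cyclic order of each negative face is reversed.

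\begin{proposition}\label{dimer}
If $(L_i)$ is cyclic strong, then the dimer of $(N_j)$ is the mirror of the dimer of $(L_i)$. Here each torus carries the orientation which the proof attaches to the numbering of the boundary curves.
\end{proposition}

\begin{proof}
An effective divisor of class $A_I$ on $X$ is nonzero and connected, because $-A_I$ has no cohomology. As each arrow lies in a face, its divisor is therefore of the form $D_J$. So an arrow is a pair of intervals $(I,J)$ with $A_I=D_J$ in the Picard lattice. Conversely, such a pair is an arrow unless there are partitions into intervals $I=I'\sqcup I''$ and $J=J'\sqcup J''$ with $A_{I'}=D_{J'}$. This description is symmetric, so the two dimers have the same arrows.

In a face $(I_1,J_1),\dots,(I_r,J_r)$ of $Q$, the $I_s$ partition $\Z/k\Z$ in increasing cyclic order, and the $J_s$ also partition $\Z/k\Z$. Since $r\ge3$, the set $I_s\cup I_{s+1}$ is an interval, so $D_{J_s}+D_{J_{s+1}}$ is connected. Hence the $J_s$ occur in increasing or in decreasing cyclic order. Call any cycle of at least three arrows with these properties \emph{increasing} or \emph{decreasing}, accordingly.

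An arrow lies in at most one cycle of each kind. To see this, let $(I,J)$ and $(I',J')$ be its successors in two cycles of the same kind. Then $I,I'$ are nested with a common end, and so are $J,J'$. Say $J\subseteq J'$. The class $A_{I'}-A_I=D_{J'}-D_J$ is effective on $X$, so $I\subseteq I'$ by Lemma \ref{facts}(1). If one inclusion were strict, both would be, and $(I',J')$ would not be an arrow.

The two faces containing an arrow are different cycles, since otherwise they would glue to a sphere. So one is increasing and the other decreasing. It follows that every increasing or decreasing cycle is a face. It also follows that we can orient the torus so that the positive faces are the increasing ones. Exchanging the roles of $I$ and $J$ preserves the order of an increasing cycle and reverses the order of a decreasing one. This is the definition of the mirror dimer.
\end{proof}

In the following statement, a toric surface with an exceptional sequence is considered up to isomorphisms that respect the numbering of the boundary, and up to tensoring the sequence with a line bundle.

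\begin{theorem}\label{main}
Let $X$ be any smooth projective toric surface with $k$ boundary curves. Let $L_1,\dots,L_k$ be an exceptional sequence of line bundles on $X$, and $Y$ its Hille--Perling surface.
\begin{enumerate}
\item The dual sequence $N_1,\dots,N_k$ is exceptional on $Y$, and both sequences are full.
\item The assignment $(X,(L_i))\mapsto(Y,(N_j))$ is an involution on the set of toric surfaces with a full exceptional sequence of line bundles. It exchanges $(a_i)$ and $(b_i)$.
\item The sequence $(L_i)$ is cyclic strong if and only if $(N_j)$ is. In that case their dimers are mirror to each other.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Propositions \ref{exc} and \ref{full}. A pair $(X,(L_i))$ is determined by the lattice $\Pic X$ together with the two sequences $(D_j)$ and $(A_i)$. The assignment exchanges these sequences, which gives (2). Part (3) follows from Propositions \ref{strong} and \ref{dimer}.
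\end{proof}

\begin{remark}
In (3) the word cyclic cannot be omitted. Let $F,G$ be the two rulings of $X=\PP^1\times\PP^1$, and take $(A_i)=(F,G+2F,F,G-2F)$. This sequence is strong. Its dual lives on the Hirzebruch surface $Y=\mathbb F_4$ and has toric system $(F,G,F,G)$. As $G\cdot(G-2F)=-2$, Lemma \ref{facts}(3) gives $H^1(Y,G)\neq0$. So no cyclic renumbering of the dual is strong.
\end{remark}

\begin{remark}
The duality exchanges two familiar operations on exceptional sequences. Let $D_j^2=-2$, so that $\chi(D_j)=K\cdot D_j=0$. By Lemma \ref{facts}(3), the bundles $N_j$ and $N_{j+1}$ are orthogonal in both directions if and only if $|A_I\cdot D_j|\le1$ for all $I$. After tensoring, this means that all $L_i\cdot D_j$ lie in $\{0,1\}$. By \cite[Section 3]{H}, this is the condition for the spherical twist in $\cO_{D_j}(-1)$ to send every $L_i$ to a line bundle, and the twist then acts on them by the reflection $Z\mapsto Z+(Z\cdot D_j)D_j$. The same reflection, applied to $(D_1,\dots,D_k)$, transposes $N_j$ and $N_{j+1}$. Thus such twists on one surface correspond to transpositions on the other.
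\end{remark}

\section{An example: a surface with $11$ boundary curves}

Blow up $\PP^2$ eight times in torus fixed points, as prescribed by the column $D_i$ below. Here $H$ is the class of a line and $e_n$ is the total transform of the $n$-th exceptional curve. The resulting surface $X$ has no $(-2)$-curves. The column $A_i$ is obtained by the isometry that fixes $H$ and sends $e_n$ to $e_{n+2}$, with indices modulo $8$. It is therefore a toric system, and $Y\cong X$.
\[
\begin{array}{c|c|c|c}
i&D_i&A_i&a_i=b_i\\ \hline
1&H-e_1&H-e_3&0\\
2&e_1-e_2-e_3&e_3-e_4-e_5&-3\\
3&e_3&e_5&-1\\
4&e_2-e_3-e_4&e_4-e_5-e_6&-3\\
5&e_4&e_6&-1\\
6&H-\sum_{n\ne3,7}e_n&H-\sum_{n\neq1,5}e_n&-5\\
7&e_8&e_2&-1\\
8&e_6-e_7-e_8&e_8-e_1-e_2&-3\\
9&e_7&e_1&-1\\
10&e_5-e_6-e_7&e_7-e_8-e_1&-3\\
11&H-e_5&H-e_7&0
\end{array}
\]

We check that the corresponding sequence is exceptional. Suppose that $-A_I$ is effective on $X$. Since $H$ is nef, $I$ is contained in $\{2,\dots,5\}$ or in $\{7,\dots,10\}$, and $-A_I$ is a nonnegative combination of $D_2,\dots,D_5,D_7,\dots,D_{10}$. In the first case order the basis as $e_1,\dots,e_8$, and in the second as $e_5,\dots,e_8,e_1,\dots,e_4$. These eight $D_j$ and all $A_i$ with $i\in I$ are then lexicographically positive, which is a contradiction. By Theorem \ref{main}, the sequence and its dual are both full and exceptional.

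The example shows that the numerical bound in Proposition \ref{exc} is sharp. The class
\[
Z=-e_1+e_3-e_5+e_7=\sum_{i\ne1,6,11}A_i=-\sum_{j\neq1,6,11}D_j
\]
is effective on $Y$, its negative is effective on $X$, and $\chi(Z)=\chi(-Z)=-1$. In particular no class is ample on both surfaces.

Finally, recall that an \emph{augmentation} pulls a toric system back to a blow-up, inserts the exceptional curve as a new term, and subtracts it from the two neighbours \cite{HP}. The conjecture in \cite{H} asserts that every exceptional sequence of $k$ line bundles on a toric surface arises from a Hirzebruch surface by augmentations, followed by spherical twists along $(-2)$-curves. On our surface there are no such twists. Its $(-1)$-curves are $e_3,e_4,e_7,e_8$, and none of them occurs among the $A_i$. So the sequence is not an augmentation, and this assertion of the conjecture fails.

\end{document}
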